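# Chiral-glass order without spin-glass order in a three-dimensional quantum Heisenberg spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin and chirality correlations are analyzed rigorously in a spin-1/2 Heisenberg model on the simple cubic lattice with independent, identically distributed nearest-neighbor couplings. Each lattice spin is screened by a copy of one fixed cluster of spins, and all interactions are two-body and isotropic. The couplings may have any bounded, non-constant distribution without an atom at zero, including the symmetric $\pm J$ distribution. For small coupling scale $J$ we prove a chiral-glass transition at a temperature of order $J^4$ and find the asymptotic value of its order parameter at low temperature. Spin correlations decay exponentially at every temperature, including zero, and there is a spin gap. The question for classical spins remains open.

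## §1. Introduction

A disordered magnet can freeze in more than one way. Its spins may acquire static random directions, as in a spin glass. Alternatively, the handedness of its spin configurations may freeze while the directions keep fluctuating. Kawamura proposed that this second state, the *chiral glass*, occurs in isotropic three-dimensional Heisenberg spin glasses and underlies the transitions seen in experiment [1]. Kawamura and Hukushima presented Monte Carlo evidence for a chiral-glass transition at a positive temperature, with spin-glass order only at $T=0$ [2].

Later simulations have not settled the matter. Lee and Young found a single transition for spins and chiralities [3], while work on the $\pm J$ model supported separate ordering [4]. For Gaussian couplings and sizes up to $L=48$, Fernandez *et al.* found their data compatible with a common transition temperature [5]. Ogawa, Uematsu and Kawamura instead obtained $T_{\rm CG}=0.142\pm0.001$ and $T_{\rm SG}=0.131^{+0.001}_{-0.006}$ [6]. For quantum spins, exact diagonalization of random triangular and kagome antiferromagnets found no chiral-glass order [7].

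We know of no proof of chiral-glass order in a short-range Heisenberg model with independent, identically distributed couplings. Even for Ising spins, the existence of a transition in the nearest-neighbor spin glass is open [8]. One obstacle is specific to sign-symmetric couplings. Inverting the classical spins in a region reverses their chirality and can be absorbed into the signs of the couplings. The disorder average therefore gives a chiral domain wall no surface tension.

For quantum spins the inversion is antiunitary and cannot be applied to part of a system. In the present article we exploit this difference. We show that one Heisenberg bond between two screened spins can couple their handedness at fourth order in the exchange, with a sign that does not depend on the sign of the exchange. This gives a translation-invariant random model on the full cubic lattice for which the main conclusion of [2] is a theorem. It holds in a stronger form, since spin-glass order is absent even in the ground state. The price is that the spins are quantum and are screened by a designed cluster.

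Several ingredients are borrowed. The model is a version of Doniach's Kondo necklace [9]. Chiral singlet states go back to Wen, Wilczek and Zee [10], and singlet doublets were used as pseudospins by Tsunetsugu [11]. Hosur discussed chirality order of collinear triads without local moments in non-random systems [12]. Encoding a prescribed Hamiltonian in exchange interactions is familiar from quantum simulation [13]. We treat conserved variables as classical spins, as Kennedy and Lieb did [14], and Lemma 2 is a variant of known expansions [15].

## §2. Chirality and the model

Take a periodic cubic lattice of $N=L^3$ sites, with $L\ge6$ even, and a spin-1/2 operator ${\bf S}_x$ at each site. As in [2], the chirality of the triad $a=(x,\mu)$ is

$$\chi_a={\bf S}_{x+\hat e_\mu}\cdot({\bf S}_x\times{\bf S}_{x-\hat e_\mu}).\tag{1}$$

We write $|x-y|$ for the graph distance and $|a-b|$ for the distance between the centers of two triads. The Hamiltonian is

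$${\cal H}=-\sum_{\langle xy\rangle}J_{xy}\,{\bf S}_x\cdot{\bf S}_y+\sum_x h_x,\qquad J_{xy}=J\zeta_{xy}.\tag{2}$$

The $\zeta_{xy}$ are independent copies of a non-constant random variable $\zeta$ with $|\zeta|\le1$ and ${\rm Prob}(\zeta=0)=0$. Symmetric $\pm J$ and truncated Gaussian couplings are examples.

Thermal and disorder averages are denoted by $\langle\cdots\rangle$ and $[\cdots]$. The case $T=0$ means $\beta=1/T\to\infty$ at fixed $L$. The chiral-glass order parameter and the spin-glass susceptibility are

$$q^{(2)}_{\rm CG}=\frac1{(3N)^2}\sum_{a,b}\big[|\langle\chi_a\chi_b\rangle|^2\big],\qquad
\chi_{\rm SG}=\frac1N\sum_{x,y,\mu,\nu}\big[|\langle S_x^\mu S_y^\nu\rangle|^2\big].\tag{3}$$

The term $h_x$ is non-random and the same at every site. It couples ${\bf S}={\bf S}_x$ to fifteen further spins 1/2 that belong to $x$ alone. Nine of them, ${\bf s}_i$ with $i=(k,n)\in\{1,2,3\}\times\mathbb Z_3$, have total spin ${\bf U}$. The other six have total spin ${\bf U}'$. With the transpositions $P_{ij}=2{\bf s}_i\cdot{\bf s}_j+\frac12$, we set

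$$h=\Lambda Q+\sum_{i<j}W_{ij}(P_{ij}-1)+{\bf S}\cdot\sum_i b_i{\bf s}_i+{\rm const},\qquad
Q=4({\bf U}+{\bf U}')^2-{\bf U}^2-{\bf U}'^2+\tfrac{99}4.\tag{4}$$

This is a two-body isotropic Heisenberg Hamiltonian. If all spins were classical, integrating out the fifteen would give a constant, by rotation invariance. Thus eq. (2) is a quantization of the isotropic model of [2], with bounded couplings.

The numbers $W_{ij}$ and $b_i$ are fixed by two $3\times3$ matrices. With $\omega=e^{2\pi i/3}$, let

$$H_t={\rm diag}(1,2,3),\qquad H_s=\sum_{k=0}^2k\,|\psi_k\rangle\langle\psi_k|,\qquad \psi_k=\frac{(\omega^k,\omega^{2k},\omega^{3k})}{\sqrt3}.\tag{5}$$

Let $R$ be the permutation $(k,n)\to(k,n+1)$ of the nine spins. Its two eigenspaces with non-real eigenvalues are labelled $+$ and $-$, and the third is labelled $0$.

**Lemma 1.** *The spectrum of $Q$ lies in $\{0\}\cup[3,\infty)$, and its kernel carries a single spin-1/2 operator ${\bf K}={\bf U}+{\bf U}'$ tensored with a multiplicity space. Real $W_{ij},b_i$ can be chosen so that $h$ commutes with $R$ and its compression to $\ker Q$, without the constant, has the following form.*

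- *In sector $+$ it acts on $\mathbb C^4\otimes\mathbb C^3$. It equals $H_s$ on the singlet of ${\bf S}+{\bf K}$ and $H_t$ on the triplet.*
- *In sector $-$ the same holds with the complex conjugate matrices.*
- *In sector $0$ it is at least $1$.*

*Proof.* The quantum numbers obey $U\le\frac92$ and $U'\le3$. If $K\ge\frac32$, then $Q\ge15-12=3$. If $K=\frac12$, then $U=U'\pm\frac12$, so $Q=0$ for $(U,U')=(\frac72,3)$ and $Q\ge7$ otherwise.

Spin 3 occurs once among six spins. The multiplicity space of spin $\frac72$ among nine spins is $M=\{p\in\mathbb C^9:\sum p_i=0\}$, with highest-weight vectors $\sum_ip_is_i^-|{\uparrow\cdots\uparrow}\rangle$. On the fifteen spins, therefore, $\ker Q=\mathbb C^2\otimes M$.

On $M$, $P_{ij}$ exchanges two coordinates. Hence, for a real symmetric matrix $W$ with zero row sums, $\sum_{i<j}W_{ij}(P_{ij}-1)$ acts as $W$.

By the Wigner–Eckart theorem, evaluated on highest-weight vectors, $\sum b_i{\bf s}_i$ compresses on the spin-$\frac72$ subspace to ${\bf U}$ tensored with the compression to $M$ of $\frac27{\rm diag}(\frac12\sum_jb_j-b_i)$. On the doublet, ${\bf U}$ compresses to $3{\bf K}$, because $(\frac34+\frac{63}4-12)/\frac32=3$. Given real $d_1,d_2,d_3$, choose

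$$b_{(k,n)}=\tfrac12(d_1+d_2+d_3)-\tfrac76d_k .$$

Then ${\bf S}\cdot\sum b_i{\bf s}_i$ compresses to $({\bf S}\cdot{\bf K})D$, where $D$ is the compression to $M$ of the diagonal matrix with entry $d_k$ at $(k,n)$.

Decompose $M=M_+\oplus M_-\oplus M_0$ under $R$. The spaces $M_\pm\cong\mathbb C^3$ consist of the vectors $p_{(k,n)}=v_k\omega^{\pm n}/\sqrt3$. Choose an orthonormal basis of $\mathbb C^3$ in which $H_t-H_s={\rm diag}(d_k)$; here $|d_k|\le3$. Let $W$ be $H_t-\frac14{\rm diag}(d_k)$ on $M_+$, its conjugate on $M_-$, the number $4$ on $M_0$, and zero on the constant vector. This $W$ is real and symmetric, has zero row sums, and commutes with $R$. Since ${\bf S}\cdot{\bf K}$ equals $-\frac34$ on the singlet and $\frac14$ on the triplet, $W+({\bf S}\cdot{\bf K})D$ has the stated form. ∎

For large $\Lambda$, the low spectrum of $h$ is within $O(1/\Lambda)$ of that of its compression. So sectors $+$ and $-$ each contain one ground state. Being non-degenerate within its sector, it is a singlet. The two have equal energies, since $h$ and $R$ are real matrices. We choose the constant in eq. (4) to make this energy zero. All other levels are then at least $\frac12$.

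For $a=(x,\mu)$ put $\zeta_\pm=\zeta_{x,x\pm\hat e_\mu}$ and

$$\xi_a=(-1)^{x_1+x_2+x_3}\,\zeta_+\zeta_-(\zeta_+-\zeta_-).\tag{6}$$

These variables are symmetrically distributed, are independent for triads with no common bond, and have $[\xi_a^2]>0$. Below, $C$ denotes absolute constants that may change from line to line.

**Theorem.** *There is an absolute constant $\lambda>0$ with the following property. Given the distribution of $\zeta$ and $\varepsilon>0$, there are $J_0,c_1,c_2>0$ such that the following hold for $0<J\le J_0$, $\Lambda\ge J^{-5}$ and all even $L\ge6$.*

*(a) For every realization and every $T\ge0$,*
$$|\langle{\bf S}_x\cdot{\bf S}_y\rangle|\le C(CJ)^{|x-y|},$$
*and $\chi_{\rm SG}\le C$. Every level of nonzero total spin lies at least $1/C$ above the ground-state energy.*

*(b) For $0\le T\le c_1J^4$ and $|a-b|\ge9$,*
$$\Big[\Big|\frac{\langle\chi_a\chi_b\rangle}{\lambda^2J^6}-\xi_a\xi_b\Big|\Big]\le\varepsilon .$$
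*As $L\to\infty$, every limit point of $q^{(2)}_{\rm CG}/(\lambda^4J^{12})$ is within $\varepsilon$ of $[\xi_a^2]^2$.*

*(c) For every realization and $T\ge c_2J^4$, $|\langle\chi_a\chi_b\rangle|\le Ce^{-|a-b|/2}$. Hence $q^{(2)}_{\rm CG}\to0$.*

*(d) If $|\zeta|$ is bounded away from zero, then $\big|[\langle\chi_a\chi_b\rangle]\big|\le Ce^{-|a-b|/2}$ at $T=0$.*

Taking $\varepsilon<[\xi_a^2]^2$, parts (b) and (c) place a chiral-glass transition between $c_1J^4$ and $c_2J^4$. For symmetric $\pm J$ couplings, $[\xi_a^2]^2=4$. Part (b) also identifies the frozen pattern, whose signs are random. Part (d) shows that the ground-state chirality (1) has no periodic component at all.

All estimates below are uniform in $\beta$ within the stated ranges, so they pass to $T=0$.

## §3. Spin correlations

Each $R_x$ commutes with ${\cal H}$ and with all lattice spins. Let $\Pi_+,\Pi_-,\Pi_0$ be the spectral projections of $R$. For $\tau\in\{\pm1\}^N$ define

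$$Z_\tau={\rm Tr}\Big(e^{-\beta{\cal H}}\prod_x\big(\Pi_{\tau_x}+\tfrac12\Pi_0\big)_x\Big),\qquad \pi(\tau)=Z_\tau\Big/\sum_{\tau'}Z_{\tau'}.\tag{7}$$

Thus $Z_\tau$ is the partition function of a system in which site $x$ is restricted to the range of $\Pi_{\tau_x}+\Pi_0$, with on-site Hamiltonian $h_x+(T\ln2)\Pi_0$. That operator has a unique ground state and a gap of at least $\frac12$. For any operator $O$ of the lattice spins,

$$\langle O\rangle=\sum_\tau\pi(\tau)\langle O\rangle_\tau .$$

In the $S^z$ basis ${\cal H}$ is real and $\chi_a$ is imaginary, and complex conjugation exchanges $\Pi_+$ with $\Pi_-$. Therefore

$$Z_{-\tau}=Z_\tau,\qquad\langle\chi_a\rangle_{-\tau}=-\langle\chi_a\rangle_\tau .\tag{8}$$

The next lemma controls each fixed $\tau$ at all temperatures.

**Lemma 2.** *Consider finitely many sites of dimension at most $2^{16}$. Each has a Hamiltonian $h_x\ge0$ with a one-dimensional kernel and a gap of at least $\frac12$. Let $V_e$ be operators of norm at most 1, each acting on at most six sites, with at most eight of them acting on any site. Put $H=\sum h_x+\sum z_eV_e$. There are absolute constants $r,A>0$ such that, for all $\beta>0$ and complex $|z_e|\le r$,*

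$$Z={\rm Tr}\,e^{-\beta H}\ne0,\qquad|{\rm Tr}\,V_ee^{-\beta H}|\le A|Z|.$$

*Proof.* We use the Kotecký–Preiss theorem [16] in the following form. Suppose that polymer weights satisfy $\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{|\gamma'|}\le|\gamma|$ for every $\gamma$, where $\not\sim$ denotes incompatibility. Then the polymer partition function is nonzero and its logarithm is a sum over clusters. The clusters incompatible with a given $\gamma$ have total absolute weight at most $|\gamma|$.

Fix a large $t_0$. First let $\beta\ge t_0$ and $|z_e|\le2r$. Write $\beta=nt$ with $n$ an integer and $t_0\le t<2t_0$, so that $Z={\rm Tr}(e^{-tH})^n$.

In each of the $n$ time slices, group the Dyson series of $e^{-tH}$ by the set $Y$ of terms $e$ that occur. The part belonging to $Y$ is a tensor product. Each connected component $Y'$ of $Y$ gives a factor of norm at most $(e^{2rt}-1)^{|Y'|}$, and each untouched site gives $e^{-th_x}$. Split the latter into the ground-state projection and a remainder of norm at most $e^{-t/2}$.

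A term of the resulting expansion is specified by *marks*. There is one mark for each $e\in Y$ and one for each remainder, in each slice. Call two marks adjacent if they involve a common site and lie in equal or cyclically neighboring slices. Polymers are connected sets of marks, and two polymers are incompatible if they contain equal or adjacent marks.

On the time line of any site, different components are separated by a rank-one projection. The trace therefore factorizes over components. Bounding a trace by the dimension times the norm gives

$$|w(\gamma)|\le\epsilon_0^{|\gamma|},\qquad\epsilon_0=2^{96}\max\big(e^{4rt_0}-1,\ e^{-t_0/2}\big).$$

Each mark has boundedly many neighbors, so at most $C^m$ polymers of size $m$ contain it. Choosing $t_0$ large and then $r$ small ensures the Kotecký–Preiss condition.

A cluster that depends on $z_e$ contains one of the $n$ marks of $e$. Hence $\ln Z$ differs from its value at $z_e=0$ by at most $n$. Cauchy's estimate gives $|\partial_{z_e}\ln Z|\le n/r\le\beta/(rt_0)$ for $|z_e|\le r$.

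For $\beta<t_0$, use one slice, do not split $e^{-\beta h_x}$, and divide $Z$ by $\prod_x{\rm Tr}\,e^{-\beta h_x}$. Each factor of this product is at least 1. The same bound on $w$ now holds on the larger polydisc $|z_e|\le2rt_0/\beta$. Cauchy's estimate again gives $|\partial_{z_e}\ln Z|\le\beta/(rt_0)$.

Since $\partial_{z_e}\ln Z=-\beta\,{\rm Tr}(V_ee^{-\beta H})/Z$, we may take $A=1/(rt_0)$. ∎

An observable $O$ of norm at most 1 on at most six lattice spins can be included as an extra $V_e$ with zero coefficient. So $\langle O\rangle_\tau$ is analytic, and bounded by $A$, for complex couplings $|J_{xy}|\le r$.

*Proof of (a).* Multiply all couplings by a complex $z$ with $|z|\le r/J$. If the nonzero bonds do not connect $x$ to $y$, rotation invariance gives

$$\langle{\bf S}_x\cdot{\bf S}_y\rangle_\tau=\langle{\bf S}_x\rangle_\tau\cdot\langle{\bf S}_y\rangle_\tau=0 .$$

Hence this function of $z$ vanishes to order $|x-y|$ at the origin. The Schwarz lemma bounds it at $z=1$ by $A(J/r)^{|x-y|}$. Now average over $\tau$. The bound on $\chi_{\rm SG}$ follows from $\langle S_x^\mu S_y^\nu\rangle=\frac13\delta_{\mu\nu}\langle{\bf S}_x\cdot{\bf S}_y\rangle$ for $x\ne y$.

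For the gap, add a field $z'/8$ coupled to the third component of all sixteen spins at each site. Fix $L$ and $\tau$. By Lemma 2, $-T\ln Z_\tau$ is analytic for $|z|<r/J$ and $|z'|<r$, and is bounded uniformly in $\beta\ge1$. By Montel's theorem it has an analytic subsequential limit $E(z,z')$ as $\beta\to\infty$. For real arguments this limit is the ground-state energy at fixed $\tau$.

For real arguments near the origin the ground state is a non-degenerate singlet, so $E$ does not depend on $z'$. By analyticity the same is true everywhere. A multiplet of nonzero spin and energy $E'$ contains a state of energy at most $E'-|z'|/8$ in the field. Hence $E'\ge E(1,0)+r/8$. Every joint eigenstate of ${\cal H}$ and the $R_x$ belongs to some $\tau$, which proves the claim. ∎

The same Schwarz argument applies to the connected chirality correlation. It vanishes unless the nonzero bonds join the two triads. With $m_a(\tau)=\langle\chi_a\rangle_\tau$, we obtain

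$$\big|\langle\chi_a\chi_b\rangle_\tau-m_a(\tau)m_b(\tau)\big|\le C(J/r)^{|a-b|-2}\qquad(|a-b|\ge3).\tag{9}$$

## §4. Chiral correlations

We first derive an Ising Hamiltonian for $\tau$ and an expansion for $m_a(\tau)$.

Let a subscript $Y$ mean that only the bonds of the set $Y$ are kept. Put $F_Y=-T\ln(Z_{\tau,Y}/Z_{\tau,\emptyset})$, where the denominator does not depend on $\tau$. Define

$$\phi_X=\sum_{Y\subset X}(-1)^{|X\setminus Y|}F_Y,\qquad m_{a,X}=\sum_{Y\subset X}(-1)^{|X\setminus Y|}\langle\chi_a\rangle_{\tau,Y}.$$

Then $\pi(\tau)\propto\exp(-\beta\sum_X\phi_X)$ and $m_a=\sum_Xm_{a,X}$.

Since $F_Y$ is additive over components, $\phi_X=0$ unless $X$ is connected. Likewise $m_{a,X}=0$ unless $X$ is connected and touches all three sites of $a$. Indeed, a component that misses the triad cancels in the alternating sum, and a spin separated from the other two has zero expectation.

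Both $\phi_X$ and $m_{a,X}$ depend only on the couplings and variables $\tau_x$ on $X$. By eq. (8), $\phi_X$ is even in $\tau$ and $m_{a,X}$ is odd. Both vanish when any coupling in $X$ vanishes. Lemma 2 gives $|F_Y|\le Ar|Y|$ on the polydisc, so the Schwarz lemma in each coupling yields

$$|\phi_X|,\ |m_{a,X}|\le(CJ)^{|X|}.\tag{10}$$

At most $C^n$ connected sets of $n$ bonds touch a given site.

**Lemma 3.** *There are absolute constants $\kappa,\lambda>0$ such that, for small $J$, $\Lambda\ge J^{-5}$ and $\beta\ge20\ln(1/J)$,*

$$\sum_X\phi_X={\rm const}+\kappa\sum_{\langle xy\rangle}J_{xy}^4\tau_x\tau_y+\sum_X\rho_X,\qquad|\rho_X|\le(CJ)^{\max(|X|,5)},\tag{11}$$

$$m_a(\tau)=-\lambda\,\tau_x\,J^3\zeta_+\zeta_-(\zeta_+-\zeta_-)+O(J^4).\tag{12}$$

*Here the constant does not depend on $\tau$, and $\rho_X$ is an even function of the $\tau_x$ on the connected set $X$. The error in eq. (12) is uniform.*

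*Proof.* By eq. (10), only $\phi_X$ with $|X|\le4$ and $m_{a,X}$ with $|X|\le3$ need attention. These involve systems of at most five sites, each with a non-degenerate ground state and a gap of at least $\frac14$. Replacing thermal quantities by ground-state quantities, and $h$ by its compression, costs $O(e^{-\beta/4}+\Lambda^{-1})=O(J^5)$. It remains to compute Taylor coefficients in the compressed model.

Put $\boldsymbol\sigma=2{\bf S}$ and $V=\frac14\sum J_{xy}\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y$. Ordinary perturbation theory gives

$$E=-\sum_{n\ge1}\int_{0=t_1<\dots<t_n}\langle V(t_1);\dots;V(t_n)\rangle,\qquad
\langle\chi_a\rangle=\sum_{n\ge0}\frac1{n!}\int_{\mathbb R^n}\langle\chi_a(0);V(t_1);\dots;V(t_n)\rangle .$$

The semicolons denote cumulants of imaginary-time-ordered ground-state expectations at $J=0$. These expectations factorize over sites.

*Single-site functions.* Write $|s\rangle$ for the singlet and $|\mu\rangle=\sigma^\mu|s\rangle$ for the triplet. Then $\sigma^\mu|\nu\rangle=\delta_{\mu\nu}|s\rangle+i\epsilon_{\mu\nu\rho}|\rho\rangle$. The ground state in sector $+$ is $|s\rangle\otimes\psi_0$. One-point functions vanish. With successive time gaps $u,v,w$, the next three are

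$$\begin{aligned}
G^{\mu\nu}&=\delta_{\mu\nu}f(u),\qquad G^{\mu\nu\rho}=i\epsilon_{\mu\nu\rho}f(u+v),\\
G^{\mu\nu\rho\eta}&=\delta_{\mu\nu}\delta_{\rho\eta}\,(B_0+i\tau B)-\epsilon_{\mu\nu\alpha}\epsilon_{\rho\eta\alpha}\,f(u+v+w).
\end{aligned}\tag{13}$$

Here $f(u)=\frac13(e^{-u}+e^{-2u}+e^{-3u})$, and the real functions $B_0,B$ are defined by

$$B_0+iB=\langle\psi_0|e^{-uH_t}e^{-vH_s}e^{-wH_t}|\psi_0\rangle .$$

Inserting the eigenvectors (5) gives

$$B=\frac{\sqrt3}{18}\,(e^{-v}-e^{-2v})\,e^{-u-w}(1-e^{-u})(1-e^{-w})(e^{-u}-e^{-w}).\tag{14}$$

Under $u\leftrightarrow w$, $B_0$ is even and $B$ is odd. The essential feature of eq. (13) is that a term can depend on $\tau_x$ only if at least four spin operators act at $x$.

*The energy.* Consider a monomial in the couplings of degree at most four. If at most one site carries four operators, its coefficient depends on at most one $\tau_x$. Being even, it is then constant. The only other monomial is $J_{xy}^4$.

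For this monomial, the subtracted terms of the cumulant are products of two-point functions and do not involve $\tau$. Contracting the two four-point functions gives

$$9(B_0+i\tau_xB)(B_0+i\tau_yB)+12f(u+v+w)^2 .$$

The product $B_0B$ integrates to zero by antisymmetry. This proves eq. (11), with

$$\kappa=\frac9{256}\int_{\mathbb R_+^3}B^2\,du\,dv\,dw>0 .$$

*The chirality.* Let $y=x+\hat e_\mu$, $z=x-\hat e_\mu$ and $J_\pm=J\zeta_\pm$. Since the lattice is bipartite and $L\ge6$, a connected set of at most three bonds that joins $y$ to $z$ contains $xy$ and $xz$. At third order, any other bond would have an endpoint carrying a single operator, and would contribute zero. The coefficient of $J_+J_-$ is independent of $\tau$ and odd in $\tau$, so it vanishes.

There remain $J_+^2J_-$ and $J_+J_-^2$. Their coefficients are opposite, because exchanging $y$ and $z$ reverses $\chi_a$. Consider $J_+^2J_-$. Let the bond $xy$ act at times $t_1,t_2$ and the bond $xz$ at $t_3$, with spin indices $\mu_1,\mu_2,\mu_3$. Write

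$$\chi_a=\tfrac18\epsilon_{\alpha_1\alpha_2\alpha_3}\sigma_y^{\alpha_1}\sigma_x^{\alpha_2}\sigma_z^{\alpha_3}.$$

The numerical prefactor is $\frac12\cdot4^{-3}\cdot\frac18=2^{-10}$. Every subtracted term of the cumulant leaves a single operator at $y$ or $z$ in some factor, and so vanishes.

Site $z$ contributes $\delta_{\alpha_3\mu_3}f(|t_3|)$. Site $y$ contributes $is\,\epsilon_{\alpha_1\mu_1\mu_2}f(\Delta)$. Here $\Delta$ is the diameter of $\{0,t_1,t_2\}$, and $s$ is the sign of the permutation that puts $(0,t_1,t_2)$ in decreasing order. Summing over $\alpha_1$ and $\alpha_3$ leaves the tensor

$$\delta_{\alpha_2\mu_1}\delta_{\mu_2\mu_3}-\delta_{\alpha_2\mu_2}\delta_{\mu_1\mu_3}.$$

By oddness in $\tau$, only the term $i\tau_xB$ contributes at $x$. Its deltas pair the two latest operators and the two earliest. The contraction is $6$, $-6$ or $0$, according as time $0$ is paired with $t_1$, $t_2$ or $t_3$. The first two cases contribute equally, by the symmetry $t_1\leftrightarrow t_2$. The coefficient is therefore $-12\cdot2^{-10}\tau_xI$, where $I$ is the integral of $sBf(\Delta)f(|t_3|)$ over the orderings that pair $0$ with $t_1$.

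Four of these eight orderings are listed below.

| decreasing order | $s$ | $\Delta$ | $\lvert t_3\rvert$ |
|---|---|---|---|
| $0,t_1,t_2,t_3$ | $+$ | $u+v$ | $u+v+w$ |
| $0,t_1,t_3,t_2$ | $+$ | $u+v+w$ | $u+v$ |
| $t_1,0,t_2,t_3$ | $-$ | $u+v$ | $v+w$ |
| $t_1,0,t_3,t_2$ | $-$ | $u+v+w$ | $v$ |

The other four are their reversals. They give the same total, since reversal changes the signs of both $s$ and $B$. In the last two rows $f(\Delta)f(|t_3|)$ is symmetric under $u\leftrightarrow w$, so these rows integrate to zero. Hence

$$I=4\int B\,f(u+v)f(u+v+w)=2\int B\,f(u+v+w)\,\{f(u+v)-f(v+w)\}.$$

Both $B$ and the expression in braces have the sign of $w-u$, so $I>0$. This proves eq. (12) with $\lambda=3I/256$. ∎

*Proof of (b).* Put $\theta_x=(-1)^{x_1+x_2+x_3}\tau_x$. In these variables the leading term of eq. (11) is ferromagnetic, whatever the signs of the $J_{xy}$. We apply Peierls' argument. If $\theta_x\ne\theta_y$, there is a minimal set $\Gamma$ of bonds separating $x$ from $y$ such that $\theta$ changes sign across each bond of $\Gamma$. By minimality, both sides of $\Gamma$ are connected.

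At most $C^n$ minimal sets of $n$ bonds separate $x$ from $y$. We include the count for the torus, following the idea of [17]. Link two bonds if they lie on a common plaquette. Each linked component of $\Gamma$ meets every plaquette evenly, so it is a $\mathbb Z_2$ cocycle. No proper nonempty union of components is a coboundary, because removing it leaves the lattice connected. The first cohomology of the torus has rank three, so there are at most four components. If there is more than one, each meets all $L^2$ closed lines in some direction, and $n\ge L^2$.

For $n\ge L/4$, one starting bond per component can thus be chosen in at most $Cn^{12}$ ways. For $n<L/4$, the set $\Gamma$ has one component and lies in a cube of side $n$ whose complement is connected. That cube must contain $x$ or $y$, which leaves at most $Cn^3$ starting bonds. In either case the remaining bonds can be chosen in at most $C^n$ ways.

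Now flip $\theta$ on one side of $\Gamma$. Since $\rho_X$ is even and $X$ is connected, $\rho_X$ can change only if $X$ contains a bond of $\Gamma$. By eq. (11), the effective energy decreases by at least

$$\sum_{e\in\Gamma}\big(2\kappa J_e^4-CJ^5\big).\tag{15}$$

Let $p_\delta={\rm Prob}(|\zeta|<\delta)$, and take $J$ so small that $CJ\le\kappa\delta^4/2$. Except with disorder probability at most $(2\sqrt{p_\delta})^n$, at least half of the $n$ bonds of $\Gamma$ have $|\zeta_e|\ge\delta$. In that case eq. (15) is at least $n\kappa\delta^4J^4/2$. Therefore

$$\big[\pi(\theta_x\ne\theta_y)\big]\le\sum_{n\ge1}C^n\Big(2\sqrt{p_\delta}+e^{-\beta\kappa\delta^4J^4/2}\Big)^n.\tag{16}$$

Choosing $\delta$, then $c_1$, then $J_0$ makes the right side as small as we wish for $T\le c_1J^4$, uniformly in $x,y,L$. For small $J_0$ these temperatures also satisfy the hypothesis of Lemma 3.

For triads $a,b$ centered at $x,y$ with $|a-b|\ge9$, eqs. (9) and (12) give

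$$\langle\chi_a\chi_b\rangle=\lambda^2J^6\,\xi_a\xi_b\,\{1-2\pi(\theta_x\ne\theta_y)\}+O(J^7).$$

With eq. (16), this proves the first assertion of (b). For the second, square this formula and average, using $|\xi_a|\le2$ and the independence of $\xi_a$ and $\xi_b$. Pairs with $|a-b|<9$ contribute $O(1/N)$ to eq. (3). ∎

*Proof of (c).* We use the covariance estimate in Dobrushin's uniqueness regime [18]. Suppose that the interdependence matrix $D_{xy}$ of $\pi$ obeys $\sup_x\sum_yD_{xy}e^{|x-y|}\le\frac12$. Then

$$|{\rm Cov}_\pi(g,g')|\le\sum_{x,y}{\rm osc}_x(g)\,e^{-|x-y|}\,{\rm osc}_y(g'),$$

where ${\rm osc}_x$ is the largest change caused by flipping $\tau_x$. Moreover, $D_{xy}$ is at most $\beta$ times the sum of the oscillations of the interaction terms that involve both $x$ and $y$.

For $\beta\ge20\ln(1/J)$, eq. (11) bounds the weighted row sums by $C\beta J^4$. For smaller $\beta$, eq. (10) bounds them by $CJ\ln(1/J)$. The condition thus holds for $T\ge c_2J^4$, with $c_2$ large and $J$ small.

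By eq. (8), $m_a$ has zero mean under $\pi$. By eq. (10), ${\rm osc}_y(m_a)\le C(CJ)^{|x-y|}$, where $x$ is the center of $a$. The covariance estimate and eq. (9) now give (c). ∎

*Proof of (d).* Let $|\zeta|\ge\delta$. Flipping all sites with $\theta_x=-1$ lowers the effective energy by at least eq. (15), with $\Gamma$ now the set of all bonds across which $\theta$ changes sign. For small $J$, every term of that sum is bounded below by a positive number independent of $\beta$. As $\beta\to\infty$, $\pi$ therefore concentrates on $\theta\equiv\pm1$.

Write $\bar m_a$ for $m_a$ at $\theta\equiv1$. Reflection along $\hat e_\mu$ about the center of $a$ preserves this configuration and the distribution of the couplings, and it reverses $\chi_a$. Hence $[\bar m_a]=0$.

Truncate the expansions of $\bar m_a$ and $\bar m_b$ to sets with $|X|<|a-b|/2$. The truncated sums are independent, and by eq. (10) the errors are at most $C(CJ)^{|a-b|/2}$. Thus $|[\bar m_a\bar m_b]|\le C(CJ)^{|a-b|/2}$, and eq. (9) completes the proof. ∎

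## §5. Summary

Chiral-glass order without spin-glass order has been proved for an isotropic spin-1/2 Heisenberg model on the simple cubic lattice. The couplings are independent and identically distributed, and they may be sign-symmetric. The chirality and its order parameter are the quantum counterparts of those measured in [2]. The order appears at a temperature of order $J^4$. Throughout the ordered phase, spin correlations decay exponentially, and the ground states are singlets with a spin gap.

The result has definite limits. It does not decide between [5] and [6] for the classical model, because the mechanism uses quantum screening by a cluster with an exact threefold symmetry. Unbounded couplings, and hence the untruncated Gaussian distribution, are not covered. The hidden variables $\tau_x$ order without frustration, and the random signs of the frozen chiralities come from the local factors (6). In this respect the phase resembles that of the Mattis model [19], and no claim is made about replica-symmetry breaking, critical exponents or aging.
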